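\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\fs}{\operatorname{fs}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\title{Forbidden submatrices:\\ the conjectured exponent and the two-rowed case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a fixed $0/1$ matrix with $k$ rows. In the 1980s, Anstee, Frankl, F\"uredi and Pach conjectured that an $m$-rowed $0/1$ matrix with distinct columns and no submatrix equal to $F$ has $O(m^k)$ columns. The best previous bounds were $m^{5k/3-1+o(1)}$ for $k\ge3$ and $m^{2+o(1)}$ for $k=2$. We prove the bound $O(m^k(\log m)^{1-\varepsilon})$, with $\varepsilon=\varepsilon(F)>0$, which establishes the conjectured exponent for every $k$. We prove the conjecture itself, with no logarithmic factor, for all two-rowed $F$, for all $F$ with at most one zero (or at most one one) in each column, and for all $F$ when the host matrix has bounded column sums.
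\end{abstract}

\section{Introduction}

All matrices have entries in $\{0,1\}$. A matrix is \emph{simple} if its columns are distinct. It is \emph{$F$-free} if $F$ cannot be obtained from it by deleting rows and columns; rows and columns may not be permuted. Let $\fs(m,F)$ be the largest number of columns of a simple $F$-free matrix with $m$ rows. Throughout, $F$ is a $k\times\ell$ matrix and $m\ge k\ge 1$. Logarithms are to base $2$, and $\Phi_j(m)=\sum_{i=0}^{j}\binom mi$.

If $F$ is a single column, the Sauer--Shelah lemma \cite{Sauer,Shelah} gives $\fs(m,F)\le\Phi_{k-1}(m)$. The following conjecture says that any fixed number of columns costs only one more factor of $m$.

\begin{conjecture}[Anstee and F\"uredi \cite{AF}; Frankl, F\"uredi and Pach \cite{FFP}]\label{conj}
For every fixed $k\times \ell$ matrix $F$ we have $\fs(m,F)=O(m^k)$.
\end{conjecture}

The exponent cannot be lowered. If $\ell\ge2$ and $F$ is the all-ones matrix, then the columns with at most $k$ ones form an $F$-free matrix, so $\fs(m,F)\ge\binom mk$.

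\paragraph{Previous results.}
Frankl, F\"uredi and Pach \cite{FFP} proved that $\fs(m,F)=O(m^{2k-1})$. Anstee \cite{Anstee} lowered the exponent to $2k-1-(k-1)/(13\log\ell)$. Anstee and Chen \cite{AC} proved the conjecture for certain families of two-rowed matrices. To our knowledge, the best general bounds are those of M\'eroueh \cite{Meroueh}:
\[
\fs(m,F)\le m^{2+o(1)}\quad(k=2),\qquad\qquad \fs(m,F)\le m^{5k/3-1+o(1)}\quad(k\ge3).
\]

\paragraph{New results.}
Our main theorem closes the polynomial gap for every $k$.

\begin{theorem}\label{thm:main}
Let $F$ be a $k\times\ell$ matrix.
\begin{enumerate}
\item[(a)] For all $m\ge k$ we have $\fs(m,F)\le 2^{k+2}\ell m^k\log\big(2^{k+2}\ell m^k\big)$.
\item[(b)] There is $\varepsilon=\varepsilon(k,\ell)>0$ such that $\fs(m,F)=O_{k,\ell}\big(m^k(\log m)^{1-\varepsilon}\big)$.
\end{enumerate}
In particular, for fixed $k\ge1$ and $\ell\ge2$, the maximum of $\fs(m,F)$ over all $k\times\ell$ matrices $F$ is $m^{k+o(1)}$.
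\end{theorem}

We remove the logarithm in three settings. The first settles Conjecture~\ref{conj} for $k=2$.

\begin{theorem}\label{thm:two}
Every $2\times\ell$ matrix $F$ satisfies $\fs(m,F)\le(4\ell-2)m^2$.
\end{theorem}

\begin{theorem}\label{thm:horn}
Suppose that every column of $F$ has at most one zero, or that every column of $F$ has at most one one. Then
$\fs(m,F)\le\Phi_{k-1}(m)+(2\ell-1)k\binom mk$.
\end{theorem}

\begin{theorem}\label{thm:sparse}
For every $k\times\ell$ matrix $F$ and every $r$, a simple $F$-free matrix with $m$ rows and at most $r$ ones in each column has $O_{k,\ell,r}(m^k)$ columns.
\end{theorem}

We do not prove Conjecture~\ref{conj} in full. For general $F$ with $k\ge3$ rows, the factor $(\log m)^{1-\varepsilon}$ remains.

\paragraph{Method.}
Our argument resembles the strategy with which Keevash, Leader, Long and Wagner \cite{KLLW} closed the polynomial gap in an unordered problem, that of forbidding a Venn diagram on three sets. They improve a Sauer--Shelah induction by moving a controlled number of sets to a ``junk pile'', so that what remains has a rigid structure with large minimum degree. They then use the families produced by the induction step for all ground elements at once.

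We discard columns to a junk pile in an induction on the order of the columns. The structure that remains is a simplicial complex of large minimum degree whose monomials span all functions on the surviving columns. This property passes to subsets of the columns, so we can cut the matrix in half and repeat. The proof of Theorem~\ref{thm:two} also considers all rows at once.

Three ingredients come from earlier work. Counting \emph{contributions}, defined below, is the established approach to Conjecture~\ref{conj}; see \cite{Anstee,Meroueh}. M\'eroueh combines it with compressions and a recursion. Lemma~\ref{lem:span}(c) is the linear-algebra proof of the Sauer--Shelah lemma \cite{FP,Smolensky}. The proof of Theorem~\ref{thm:sparse} is an ordered version of F\"uredi's delta-system method \cite{Furedi}. The only external result we use is the sunflower lemma, and only for Theorem~\ref{thm:sparse}.

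\section{An ordered Sauer--Shelah lemma}

Let $A$ be a simple matrix with columns $a_1,\dots,a_N\in\{0,1\}^m$, where $N\ge1$. A set $P\subseteq[N]$ \emph{shatters} a set of rows $S\subseteq[m]$ if every pattern in $\{0,1\}^S$ equals $a_t|_S$ for some $t\in P$. Let $\Sh(P)$ be the family of sets shattered by $P$. It is a \emph{down-set}, meaning that it is closed under taking subsets.

For an interval $I\subseteq[N]$ and a $k$-set $S\subseteq[m]$, let $\kappa_I(S)$ be the largest number of pairwise disjoint subintervals of $I$ each of which shatters $S$. If $I$ is partitioned into intervals $I_1$ and $I_2$, then
\begin{equation}\label{eq:super}
\kappa_{I_1}(S)+\kappa_{I_2}(S)\le\kappa_I(S).
\end{equation}
Write $\kappa(S)=\kappa_{[N]}(S)$ and
\[
M(I)=\sum_{|S|=k}\kappa_I(S),\qquad M=M([N]).
\]
We call $M$ the number of \emph{contributions} of $A$.

If $\kappa(S)\ge\ell$, then $F$ occurs on the rows $S$: take the $j$th column of $F$ from the $j$th interval. Hence
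\begin{equation}\label{eq:free}
\text{if $A$ is $F$-free, then $\kappa(S)\le\ell-1$ for all $S$, and } M\le(\ell-1)\binom mk .
\end{equation}

\begin{theorem}\label{thm:ordered}
Every simple $m\times N$ matrix satisfies
\[
N\le\Phi_{k-1}(m)+(2^k-1)\,M\,\lceil\log N\rceil .
\]
\end{theorem}

The case $M=0$ is the Sauer--Shelah lemma.

For $S\subseteq[m]$, regard the monomial $x_S=\prod_{i\in S}x_i$ as the real function $t\mapsto\prod_{i\in S}a_t(i)$ on $[N]$, with $x_\emptyset=1$. A down-set $\D\subseteq2^{[m]}$ \emph{spans} $P\subseteq[N]$ if the restrictions to $P$ of the functions $x_S$, $S\in\D$, span $\mathbb{R}^P$. We allow $\D$ and $P$ to be empty.

\begin{lemma}\label{lem:span}
\leavevmode
\begin{enumerate}
\item[(a)] The down-set $2^{[m]}$ spans $[N]$.
\item[(b)] If $\D$ spans $P$, then $\D$ spans every subset of $P$.
\item[(c)] If $\D$ spans $P$, then so does $\D\cap\Sh(P)$.
\item[(d)] If $\D$ spans $P$ and $\D'\subseteq\D$ is a down-set, then $\D'$ spans some $P'\subseteq P$ with $|P\setminus P'|\le|\D\setminus\D'|$.
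\end{enumerate}
\end{lemma}

\begin{proof}
The indicator of a point of $\{0,1\}^m$ is a multilinear polynomial. As the columns are distinct, this gives (a). Part (b) follows by restricting functions.

For (c), let $S\in\D\setminus\Sh(P)$, and let $p\in\{0,1\}^S$ be a pattern that does not occur in $P$. Every column in $P$ differs from $p$ in some row of $S$, so $\prod_{i\in S}(x_i+p_i-1)$ vanishes on $P$. Thus, on $P$, the function $x_S$ is a linear combination of the $x_T$ with $T\subsetneq S$. All these $T$ belong to $\D$, and (c) follows by induction on $|S|$.

For (d), the real matrix $(x_S(t))_{S\in\D,\,t\in P}$ has rank $|P|$. After deleting the rows indexed by $\D\setminus\D'$, its rank is at least $|P|-|\D\setminus\D'|$. Let $P'$ index a maximal linearly independent set of columns of the remaining matrix. The matrix $(x_S(t))_{S\in\D',\,t\in P'}$ has rank $|P'|$, so $\D'$ spans $P'$.
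\end{proof}

Call a set \emph{small} if it has fewer than $k$ elements. For a down-set $\D$, let $\sigma(\D)$ be the number of its small members, and let $\D_j$ be the family of its members of size $j$.

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
We prove the following by induction on $h\ge0$. If $I$ is an interval with $|I|\le2^h$, and a down-set $\D$ spans $P\subseteq I$, then
\begin{equation}\label{eq:ind}
|P|\le\sigma(\D)+(2^k-1)\,h\,M(I).
\end{equation}
The theorem is the case $P=I=[N]$, $\D=2^{[m]}$ and $h=\lceil\log N\rceil$.

Let $h=0$. Then $|P|\le1$. If $P$ is nonempty, then $\D$ is nonempty, so it contains the small set $\emptyset$. This proves \eqref{eq:ind}.

Let $h\ge1$. By Lemma~\ref{lem:span}(c), we may assume that $\D\subseteq\Sh(P)$. Obtain $\D'$ from $\D$ by deleting every small set that lies in no member of $\D_k$. Then $\D'$ is a down-set. Each of its small members is a proper subset of a member of $\D_k$, and each member of $\D_k$ is shattered by $I$. Therefore
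\begin{equation}\label{eq:small}
\sigma(\D')\le(2^k-1)|\D_k|\le(2^k-1)M(I).
\end{equation}
Only small sets were deleted. By Lemma~\ref{lem:span}(d), the down-set $\D'$ spans some $P'\subseteq P$ with
\[
|P\setminus P'|\le\sigma(\D)-\sigma(\D').
\]
The set $P\setminus P'$ is the junk pile.

Split $I$ into intervals $I_1$ and $I_2$ with at most $2^{h-1}$ elements each. By Lemma~\ref{lem:span}(b), $\D'$ spans both $P'\cap I_1$ and $P'\cap I_2$. The induction hypothesis and \eqref{eq:super} give
\[
|P'|\le2\sigma(\D')+(2^k-1)(h-1)M(I).
\]
Adding the last two inequalities yields
\[
|P|\le\sigma(\D)+\sigma(\D')+(2^k-1)(h-1)M(I),
\]
and \eqref{eq:ind} follows from \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $A$ be simple and $F$-free with $N\ge2$ columns, and put $W=2^k\ell m^k$. Since $\Phi_{k-1}(m)\le2^km^k$, Theorem~\ref{thm:ordered} and \eqref{eq:free} give
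\[
N\le W\lceil\log N\rceil\le2W\log N.
\]
As $\log N\le2\sqrt N$, we get $\sqrt N\le4W$. Hence $\log N\le2\log(4W)$, and so $N\le4W\log(4W)$.
\end{proof}

\section{Saving a power of the logarithm}

In the proof above, each cut costs $\sigma(\D')$. We can reduce this cost by discarding more junk, so that $\D'$ has large minimum degree.

\begin{proposition}\label{prop:degree}
Let $d\ge k$ and $b\ge2$ be integers. If a simple $m\times N$ matrix shatters no set of more than $d$ rows, then
\[
N\le\Phi_{k-1}(m)+\Big(b^{\,d-k}+\frac{k2^{k-1}}{b}\lceil\log N\rceil\Big)M.
\]
\end{proposition}

\begin{proof}
Put $w=b^{d-k}$ and $c=k2^{k-1}/b$, and let
\[
\mu(\D,I)=\sum_{S\in\D_k}\kappa_I(S).
\]
It suffices to prove that if $I$ is an interval with $|I|\le2^h$, and a down-set $\D$ spans $P\subseteq I$, then
\begin{equation}\label{eq:ind2}
|P|\le\sigma(\D)+(w+ch)\,\mu(\D,I).
\end{equation}
We use induction on $h$. The case $h=0$ is as before, so let $h\ge1$. Replacing $\D$ by $\D\cap\Sh(P)$ does not increase the right-hand side, so we may assume that $\D\subseteq\Sh(P)$. Then all members of $\D$ have size at most $d$, and $\kappa_I(S)\ge1$ for every $S\in\D_k$.

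Repeat the following step for as long as possible. Choose a $(k-1)$-set $B$ that lies in at least one, but fewer than $b$, of the current $k$-sets. Choose one such $k$-set $S$, and delete all current members containing $S$.

Each step preserves the property of being a down-set. It deletes exactly one $k$-set and no small set. If it deletes $S\cup Y$, where $Y\cap S=\emptyset$, then $|Y|\le d-k$, and $B\cup\{y\}$ is a current $k$-set for every $y\in Y$. There are at most $b-2$ such elements $y$ outside $S$. So the step deletes at most
\[
\sum_{i=0}^{d-k}\binom{b-2}{i}\le w
\]
members in total.

When no step is possible, delete the small sets that lie in no remaining $k$-set. Call the resulting down-set $\D'$. Write $\sigma=\sigma(\D)$, $\sigma'=\sigma(\D')$, $\mu=\mu(\D,I)$ and $\mu'=\mu(\D',I)$. The number of steps was $|\D_k\setminus\D'_k|\le\mu-\mu'$. By Lemma~\ref{lem:span}(d), $\D'$ spans some $P'\subseteq P$ with
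\begin{equation}\label{eq:junk}
|P\setminus P'|\le\sigma-\sigma'+w(\mu-\mu').
\end{equation}
Every small member of $\D'$ lies in a member of $\D'_{k-1}$, and every member of $\D'_{k-1}$ lies in at least $b$ members of $\D'_k$. Hence
\begin{equation}\label{eq:deg}
\sigma'\le2^{k-1}|\D'_{k-1}|\le2^{k-1}\cdot\frac kb\,|\D'_k|\le c\mu'.
\end{equation}
Split $I$ into two intervals with at most $2^{h-1}$ elements each. Apply the induction hypothesis to $\D'$ and the part of $P'$ in each interval. By \eqref{eq:super},
\[
|P'|\le2\sigma'+\big(w+c(h-1)\big)\mu'.
\]
Together with \eqref{eq:junk} and \eqref{eq:deg}, this gives
\[
|P|\le\sigma+\sigma'+w\mu+c(h-1)\mu'\le\sigma+w\mu+ch\mu'.
\]
Since $\mu'\le\mu$, we obtain \eqref{eq:ind2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $A$ be simple and $F$-free with $N\ge2$ columns. Suppose that $A$ shatters a set of $n\ge k$ rows. Keeping these rows and one column for each pattern gives a simple $F$-free $n\times2^n$ matrix. By Theorem~\ref{thm:ordered} and \eqref{eq:free},
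\[
2^n\le\Phi_{k-1}(n)+(2^k-1)(\ell-1)\binom nk n.
\]
The right-hand side is a polynomial in $n$. So there is $d=d(k,\ell)\ge k$ such that $A$ shatters no set of more than $d$ rows.

Put $\varepsilon=1/(d-k+1)$ and $h=\lceil\log N\rceil$. Proposition~\ref{prop:degree} with $b=\lceil h^{\varepsilon}\rceil+1$, together with \eqref{eq:free}, gives $N=O_{k,\ell}(m^kh^{1-\varepsilon})$. By part (a), $h=O_{k,\ell}(\log m)$.
\end{proof}

\section{Two rows, and nearly constant columns}

The usual Sauer--Shelah induction considers, for a row $x$, the columns that remain in the matrix when their entry in row $x$ is flipped. In an ordered matrix, a column and its flipped copy may be too far apart to be useful. Instead, we assign every column to a row in which it can be flipped soon, as seen from any one other row.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $A$ be simple and $F$-free. For $t\in[N]$ and $x\in[m]$, let $w_t(x)$ be the binary word with positions $s=t+1,\dots,N$ whose letter at $s$ is $1$ exactly when $a_s(x)\ne a_t(x)$. Choose a row $x_t$ for which $w_t(x_t)$ is lexicographically largest, breaking ties arbitrarily. Give $t$ the \emph{label} $(x_t,a_t(x_t))$. There are at most $2m$ labels.

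\medskip\noindent\textit{Claim.} Suppose that $t$ has label $(x,\alpha)$, that $y\ne x$, and that $a_t(y)=\beta$. If a column $s>t$ has pattern $(\alpha,1-\beta)$ on the rows $(x,y)$, then some column $u$ with $t<u<s$ has pattern $(1-\alpha,\beta)$.

\medskip
At position $s$, the word $w_t(x)$ has letter $0$ and the word $w_t(y)$ has letter $1$. Let $u$ be the first position at which these words differ. By the choice of $x$, at position $u$ the word $w_t(x)$ has letter $1$ and $w_t(y)$ has letter $0$. So $u<s$, and $u$ has the required pattern. This proves the claim.

Fix a label $(x,\alpha)$, and let $T$ be the set of columns with this label, in their natural order. For $y\ne x$, let $r_y$ be the number of times the entry in row $y$ changes between consecutive members of $T$. Consecutive members of $T$ are distinct and agree in row $x$, so
\[
|T|\le1+\sum_{y\ne x}r_y.
\]

Suppose that $r_y\ge2\ell$ for some $y$. Choose $t_0<t_1<\dots<t_{2\ell}$ in $T$ along which the entry in row $y$ alternates. Let $0\le i<\ell$. The columns $t_{2i}$ and $t_{2i+1}$ give the patterns $(\alpha,0)$ and $(\alpha,1)$ on $(x,y)$, in some order. Applying the claim to the pairs $(t_{2i},t_{2i+1})$ and $(t_{2i+1},t_{2i+2})$ gives the other two patterns strictly between $t_{2i}$ and $t_{2i+2}$. Thus each of the $\ell$ disjoint intervals $[t_{2i},t_{2i+2}-1]$ shatters $\{x,y\}$, contradicting \eqref{eq:free}.

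Hence $|T|\le1+(2\ell-1)(m-1)\le(2\ell-1)m$. Summing over the labels gives $N\le(4\ell-2)m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
By exchanging zeros and ones, we may assume that each column of $F$ has at most one zero. Let $A$ be simple and $F$-free, and let $E_t\subseteq[m]$ be the support of $a_t$. At most $\Phi_{k-2}(m)$ columns have $|E_t|<k-1$, where $\Phi_{-1}(m)=0$.

For every other $t$ and every $(k-1)$-set $B\subseteq E_t$, let $w_t(B)$ be the binary word with positions $s=t+1,\dots,N$ whose letter at $s$ is $1$ exactly when $B\subseteq E_s$. Label $t$ by such a set $B$ for which $w_t(B)$ is lexicographically smallest.

Fix $B$ and $y\notin B$, put $S=B\cup\{y\}$, and let $T$ be the set of columns with label $B$. Suppose that $t<s$ are consecutive members of $T$ with $y\in E_t$ and $y\notin E_s$. We show that the interval $[t,s]$ contains every pattern on $S$ with at most one zero.

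Column $t$ has no zero on $S$, and the only zero of column $s$ on $S$ is in row $y$. Let $i\in B$ and put $B'=S\setminus\{i\}$, a $(k-1)$-subset of $E_t$. At position $s$, the word $w_t(B)$ has letter $1$ and $w_t(B')$ has letter $0$. By the choice of $B$, there is an earlier position $u$ at which $w_t(B)$ has letter $0$ and $w_t(B')$ has letter $1$. Then $t<u<s$ and $E_u\cap S=S\setminus\{i\}$, as required.

For fixed $B$ and $y$, these intervals $[t,s]$ are pairwise disjoint, and each contains every column of $F$ on the rows $S$. So there are at most $\ell-1$ of them. It follows that the entry in row $y$ changes at most $2\ell-1$ times along $T$. The members of $T$ are distinct and agree on $B$, so $|T|\le1+(2\ell-1)(m-k+1)$. Summing over $B$ gives
\[
N\le\Phi_{k-2}(m)+\binom m{k-1}\big(1+(2\ell-1)(m-k+1)\big)
=\Phi_{k-1}(m)+(2\ell-1)k\binom mk.\qedhere
\]
\end{proof}

\section{Bounded column sums}

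A \emph{sunflower} is a family of at least two sets whose pairwise intersections all equal the same set, its \emph{kernel}. The parts of its members outside the kernel are its \emph{petals}. The sunflower lemma of Erd\H{o}s and Rado \cite{ER} states that, for $q\ge2$, every family of more than $r!(q-1)^r$ distinct $r$-sets contains a sunflower with $q$ members.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
There are only $\Phi_k(m)$ columns with at most $k$ ones, and we may treat each column sum separately. So assume that all columns have exactly $r>k$ ones. Identify each column with its support.

A random partition of $[m]$ into $r$ parts shows that there are parts $V_1,\dots,V_r$ and a family $\HH$ of at least $(r!/r^r)N$ columns, each meeting every $V_i$ exactly once. For $E\in\HH$ and $J\subseteq[r]$, write $E_J=E\cap\bigcup_{i\in J}V_i$. Put
\[
n=\binom rk,\qquad L=n!\,2^{rn},\qquad q=4rnL.
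\]
We suppose that $|\HH|>4\ell\,r!\,q^r\binom mk$ and derive a contradiction.

\medskip\noindent\textit{Step 1: phases.}
Let $S$ be a $k$-set of rows. Starting from the left, repeatedly cut off the shortest interval that shatters $S$. By \eqref{eq:free}, this happens at most $\ell-1$ times. Now split the last column off each of these intervals. Including the remainder, we obtain a partition of $[N]$ into at most $2\ell-1$ intervals, none of which shatters $S$. Call them the \emph{phases} of $S$.

For $E\in\HH$ and $J\in\binom{[r]}k$, let $R_J(E)$ be the right endpoint of the phase of $E_J$ that contains the column $E$.

\medskip\noindent\textit{Step 2: a homogeneous subfamily.}
For each $J\in\binom{[r]}k$, partition $\HH$ into classes according to the pair $(E_J,R_J(E))$. Over all $J$, there are at most $2\ell\binom mk$ classes. From each class, extract disjoint subfamilies that are sunflowers with $q$ members, until at most $r!q^r$ members remain. Call these subfamilies \emph{$J$-sunflowers}. There are at most $n|\HH|/q$ sunflowers in total. By our assumption on $|\HH|$, more than half of the members of $\HH$ lie in a $J$-sunflower for every $J$.

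For such a member $E$, the kernel of its $J$-sunflower is $E_C$ for some $C$ with $J\subseteq C\subsetneq[r]$. The \emph{type} of $E$ records this set $C$ for each $J$, together with an ordering of $\binom{[r]}k$ along which $R_J(E)$ is nondecreasing. There are at most $L$ types. Keep only the members of a most common type; there are more than $|\HH|/(2L)$ of them.

Whenever one of our sunflowers has between $1$ and $r$ surviving members, delete those members. This removes at most $rn|\HH|/q=|\HH|/(4L)$ members in total, so a nonempty family $\HH^*$ remains. There are an ordering $J_1,\dots,J_n$ of $\binom{[r]}k$ and sets $C_h$ with $J_h\subseteq C_h\subsetneq[r]$ such that every $E\in\HH^*$ has the following properties.
\begin{enumerate}
\item[(i)] $R_{J_1}(E)\le\dots\le R_{J_n}(E)$.
\item[(ii)] For each $h$, the set $E$ belongs to a sunflower in $\HH^*$ with kernel $E_{C_h}$ and at least $r+1$ members, all having the same value of $R_{J_h}$.
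\end{enumerate}

\medskip\noindent\textit{Step 3: choosing $k$ parts.}
For $0\le i\le n$, let $\nu_i$ be the least size of a subset of $[r]$ contained in none of $C_1,\dots,C_i$. Such a subset exists, since $[r]$ is one. We have $\nu_0=0$. Also $\nu_n>k$, because every set of size at most $k$ lies in some $J_h$. Finally, $\nu_i\le\nu_{i-1}+1$, as we may add an element outside $C_i$. Hence $\nu_i=k$ for some $i$.

Fix this $i$, and let $J$ be a $k$-set contained in none of $C_1,\dots,C_i$. Then $J=J_j$ for some $j>i$. For each $e\in J$, the set $J\setminus\{e\}$ has fewer than $\nu_i$ elements, so there is $h(e)\le i$ with
\[
C_{h(e)}\cap J=J\setminus\{e\}.
\]
In particular, the indices $h(e)$ are distinct.

\medskip\noindent\textit{Step 4: shattering within a phase.}
Let $E$ be the leftmost column in $\HH^*$. Let $U\subseteq J$, and list the indices $h(e)$, $e\in J\setminus U$, as $h_1>\dots>h_p$. Put $E^0=E$. For $s=1,\dots,p$, apply (ii) to $E^{s-1}$ and $h_s$, and let $E^s$ be a member of the resulting sunflower whose petal is disjoint from $E$. Such a member exists, because there are at least $r+1$ pairwise disjoint petals and $|E|=r$.

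By construction, $E^s\cap E=E_{C_{h_1}\cap\dots\cap C_{h_s}}$. Therefore $E^p\cap E_J=E_U$. Setting $h_0=j$, properties (ii) and (i) give
\[
R_{J_{h_s}}(E^s)=R_{J_{h_s}}(E^{s-1})\le R_{J_{h_{s-1}}}(E^{s-1})\qquad(1\le s\le p).
\]
So the position of $E^p$ is at most $R_{J_{h_p}}(E^p)\le R_J(E)$. It is also at least the position of $E$, since $E$ is leftmost. Thus $E^p$ lies in the phase of $E_J$ that contains $E$.

As $U\subseteq J$ was arbitrary, this phase shatters $E_J$. This contradicts Step 1.
\end{proof}

\section{What remains}

Theorem~\ref{thm:ordered} is sharp up to the factor $(2^k-1)\lceil\log N\rceil$: the matrix of all columns with at most $k$ ones has $M=\binom mk$ and $N=\Phi_{k-1}(m)+M$. Conjecture~\ref{conj} would follow in full from an inequality of the form $N=O_k(m^k+M)$ for all simple matrices. For $k=2$, the proof of Theorem~\ref{thm:two} shows that $r_y\le2\kappa(\{x,y\})+1$, and hence $N\le2m^2+8M$. We do not know whether such an inequality holds for $k\ge3$.

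\end{document}
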